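\documentclass[twocolumn,aps,floatfix,prl]{revtex4-1}
\usepackage{amsmath,amssymb,mathtools}
\DeclarePairedDelimiter\ket{\lvert}{\rangle}
\DeclarePairedDelimiter\bra{\langle}{\rvert}

\begin{document}
\title{Long-lived spin-orbit coupling of ytterbium fermions in an exactly closed nuclear-spin doublet}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We derive a scheme for spin-orbit coupling (SOC) in the ground state of a $^{173}$Yb Fermi gas in which the effective spin-1/2 is isolated by a vanishing matrix element instead of an AC Stark shift. The Raman beams are tuned near the $^1$S$_0$--$^3$P$_0$ clock line. At a bias field of about 0.18~T, the hyperfine-induced and field-induced amplitudes of one $\pi$ transition cancel. This leaves a three-level system that is closed at any intensity and two-photon detuning, even under spontaneous emission on the clock line. For a Raman coupling of $2\pi\times3$~kHz, published atomic data give 16--60~s between photon scattering events, with less than 4\% of the population excited. We also prove that light on the intercombination line, whatever its spectrum, polarization or pulse shape, cannot provide this coupling with a scattering time above 2.0~s. The scheme therefore lies beyond the reach of any refinement of the method now used for ytterbium.
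\end{abstract}
\maketitle

Ultracold atoms allow the Hamiltonians of electronic materials to be assembled term by term~\cite{Bloch}. Spin-orbit coupling (SOC), which underlies many topological phases, is one such term and can be supplied by Raman beams~\cite{Dalibard,Zhai}. It has been realized with alkali bosons~\cite{Lin}, alkali fermions~\cite{Wang,Cheuk} and dysprosium~\cite{Burdick}. Song \emph{et al.} brought it to two-electron atoms by coupling two nuclear-spin states of $^{173}$Yb through the $^1$S$_0$--$^3$P$_1$ intercombination line~\cite{Song}. Their approach has since led to topological and non-Hermitian bands in ytterbium~\cite{Song2} and to two-dimensional SOC in $^{87}$Sr~\cite{Liang,Zhang}.

Two difficulties remain. First, the nuclear Zeeman levels are equally spaced, so a spin-1/2 has to be singled out by light shifts~\cite{Song,Liang,Zhang,Ahmed,Cryo}. This isolation is approximate. In Ref.~\cite{Song} the population of a third state was kept below 0.1, over a restricted range of detuning. Second, the light is scattered. The lifetime was about 70~ms in Ref.~\cite{Song}, and it reaches 400~ms in dysprosium, where dipolar relaxation takes over~\cite{Burdick}. Using the clock state itself as a pseudo-spin avoids Raman scattering~\cite{Wall,Livi,Kolkowitz}. It also places about half of the atoms in $^3$P$_0$, where they collide inelastically, and it gives up the spin-independent interactions of the ground state~\cite{Gorshkov,Scazza}.

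Here we address both difficulties for the ground-state doublet of Ref.~\cite{Song}. We take $^3$P$_0$ as the intermediate level of the Raman transition and choose the bias field so that the one transition leading out of the doublet has zero amplitude. We then solve the resulting three-level problem exactly and bound its scattering rate from above. For comparison, we bound from below the scattering rate of every scheme on the intercombination line. The two bounds are separated by a factor of 8 to 30. The work is analytical, and all numbers follow from closed formulas and published data.

Several of the ingredients are known. The clock line is opened by the hyperfine interaction~\cite{Porsev} or by a magnetic field~\cite{Taichenachev}, and the two together give sublevel-dependent decay rates in highly charged ions~\cite{Li}. Field-induced zeros of transition amplitudes occur on alkali $D$ lines~\cite{Aleksanyan}. Off-resonant control of nuclear spins through the clock line was proposed in Ref.~\cite{Perlin}, and control of $^{173}$Yb in a strong field through $^3$P$_1$ in Ref.~\cite{Krondorfer}. Perturbation theory shows that the ratio of Raman coupling to total scattering saturates at large detuning~\cite{Wei,Burba,Nazim}. To our knowledge, the closure of a nuclear-spin subspace by a zero of the clock amplitude is new, as is the non-perturbative lifetime limit.

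\paragraph{Clock transition in a bias field}
We set $\hbar=1$ and denote by $\ket{g_m}$ and $\ket{e_m}$ the $^1$S$_0$ and $^3$P$_0$ states with spin projection $m$ on the field axis $\hat n$. The nuclear spin is $I=5/2$. Both levels have $J=0$, so the transition dipole can only point along $\mathbf I$ or along the field $\mathbf B$. To first order in the hyperfine and Zeeman interactions it is (see appendix)
\begin{equation}
\mathbf d=d_0\,(\mathbf I-b\,\hat n),\qquad b=\mathbf B\cdot\hat n/B_0 ,
\label{dipole}
\end{equation}
where $B_0$ is a real atomic constant. Either sign of $b$ can be obtained by reversing the field.

We apply $\pi$ and $\sigma^+$ light with complex amplitudes $\mathcal E_\pi(\mathbf r,t)$ and $\mathcal E_\sigma(\mathbf r,t)$, normalized so that $\mathcal I=|\mathcal E|^2$ is the intensity. In the rotating-wave approximation the coupling is
\begin{equation}
V=\frac{\kappa}{2}\Big[\mathcal E_\pi\,(I_n-b)+\mathcal E_\sigma\frac{I_+}{\sqrt2}\Big]\ket e\bra g+\text{h.c.}
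\label{V}
\end{equation}
The zero-field decay rate $\Gamma_c=3.85\times10^{-2}$~s$^{-1}$~\cite{Porsev} fixes $\kappa=2\pi\times0.72$~kHz$/\sqrt{\mathrm{W/cm^2}}$. The field-induced Rabi frequency of Ref.~\cite{Taichenachev} then gives $|B_0|\simeq0.12$~T, to about 10\%. The value of $B_0$ locates the working field and does not enter the scattering times below.

\paragraph{Isolation of the spin-1/2 subspace}
Equation~(\ref{V}) joins the twelve states into a single chain,
\begin{equation}
g_{5/2}\overset{\pi}{\leftrightarrow}e_{5/2}\overset{\sigma}{\leftrightarrow}g_{3/2}\overset{\pi}{\leftrightarrow}e_{3/2}\overset{\sigma}{\leftrightarrow}g_{1/2}\overset{\pi}{\leftrightarrow}\cdots
\end{equation}
At $b=0$ no link vanishes, because $m$ is a half-integer. At $b=m_*$, with $m_*$ one of the spin projections, the $\pi$ link at $m_*$ disappears. We claim that the subspace
\begin{equation}
\mathcal S=\mathrm{span}\{g_m:m\ge m_*\}\oplus\mathrm{span}\{e_m:m\ge m_*+1\}
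\end{equation}
is then invariant for arbitrary $\mathcal E_\pi(\mathbf r,t)$ and $\mathcal E_\sigma(\mathbf r,t)$.

The proof is a check of each term. The $\sigma^+$ light joins $g_m$ to $e_{m+1}$, and these are either both in $\mathcal S$ or both outside it. The same holds for the $\pi$ pair $g_m,e_m$, except at $m=m_*$, where the amplitude is zero. The kinetic energy, the Zeeman energy and the trapping potentials are diagonal in the internal state. The Hamiltonian therefore commutes with the projector on $\mathcal S$.

Spontaneous emission on the clock line takes $e_m$ to $g_m$ or $g_{m\pm1}$, all of which lie in $\mathcal S$ when $m\ge m_*+1$. Rayleigh scattering conserves $m$. The damping term of the master equation consists of a diagonal part and an interference term of the form (\ref{V}). A density matrix supported in $\mathcal S$ thus stays there. The argument does not depend on the first-order form of Eq.~(\ref{dipole}), since higher orders displace the zero without lifting it (see appendix).

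We now choose $b=3/2$, that is, $B\simeq0.18$~T. The subspace $\mathcal S$ is the $\Lambda$ system
\begin{equation}
\ket\uparrow=\ket{g_{3/2}},\quad\ket\downarrow=\ket{g_{5/2}},\quad\ket{e_{5/2}},
\end{equation}
with Rabi frequencies $\Omega_\sigma=\kappa\sqrt{5\mathcal I_\sigma/2}$ on the $\uparrow$ leg and $\Omega_\pi=\kappa\sqrt{\mathcal I_\pi}$ on the $\downarrow$ leg. The same interference slows the decay of the excited state:
\begin{equation}
\Gamma_e=\Gamma_c\,\frac{I(I+1)-2bm+b^2}{I(I+1)}\bigg|_{m=5/2}=\frac25\,\Gamma_c .
\end{equation}

\paragraph{Dressed states with spin-orbit coupling}
We keep the geometry of Ref.~\cite{Song}. The two beams have wave vectors $\mathbf k_\pi=k_r(\hat x+\hat y)$ and $\mathbf k_\sigma=k_r(-\hat x+\hat y)$, with $\hat n$ along $\mathbf k_\sigma$. For atomic mass $M$, the recoil energy at 578~nm is $E_r=k_r^2/2M=2\pi\times1.72$~kHz. The target Hamiltonian is
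\begin{equation}
H_{\rm SOC}=\frac{(\mathbf p+k_r\sigma_z\hat x)^2}{2M}+\frac{\Omega_R}{2}\sigma_x+\frac\delta2\sigma_z ,
\label{HSOC}
\end{equation}
where $\mathbf p$ is the quasi-momentum and $\delta$ is the two-photon detuning.

The light couples only the three states $\ket{\uparrow,\mathbf p+k_r\hat x}$, $\ket{\downarrow,\mathbf p-k_r\hat x}$ and $\ket{e_{5/2},\mathbf p+k_r\hat y}$. After the common energy $p^2/2M+E_r$ is removed, the Hamiltonian in this basis is
\begin{equation}
K=\frac12\begin{pmatrix}\eta&0&\Omega_\sigma\\0&-\eta&\Omega_\pi\\ \Omega_\sigma&\Omega_\pi&2D_p\end{pmatrix}.
\end{equation}
Here $\eta=\delta+2k_rp_x/M$ and $D_p=D+k_rp_y/M$. The red one-photon detuning $D>0$ includes the light shift of the clock line caused by other levels.

We set $\mathcal I_\sigma=\frac25\mathcal I_\pi$, so that $\Omega_\sigma=\Omega_\pi\equiv\Omega_0$. For an eigenvector $(\phi_\uparrow,\phi_\downarrow,c)$ of energy $E$, the last row gives
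\begin{equation}
c=-\frac{\Omega_0(\phi_\uparrow+\phi_\downarrow)}{2(D_p-E)} .
\label{c}
\end{equation}
Substitution into the first two rows yields, with no adiabatic approximation,
\begin{equation}
\Big[\frac\eta2\sigma_z-\frac{\Omega(E)}{2}(1+\sigma_x)\Big]\phi=E\phi,\quad
\Omega(E)=\frac{\Omega_0^2}{2(D_p-E)} .
\label{exact}
\end{equation}
Up to the sign of $\ket\uparrow$ and a spin-independent shift, this is the eigenvalue equation of $H_{\rm SOC}$ with $\Omega_R$ replaced by $\Omega(E)$.

The difference between $\Omega(E)$ and $\Omega_R\equiv\Omega_0^2/2D$ can be bounded. Let $\xi=|\eta|/2+k_r|p_y|/M$, and assume $\xi<D$. The two lower eigenvalues of $K$ interlace with $\pm|\eta|/2$, so both obey $E\le|\eta|/2$. Hence $D_p-E\ge D-\xi$. Equation~(\ref{exact}) also gives $E\ge-|\eta|/2-\Omega(E)$. For both bands, therefore,
\begin{equation}
\frac{\Omega_RD}{D+\xi+\Omega_{\max}}\le\Omega(E)\le\Omega_{\max}\equiv\frac{\Omega_RD}{D-\xi}.
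\label{Ombound}
\end{equation}
Since $|\phi_\uparrow+\phi_\downarrow|^2\le2$, Eq.~(\ref{c}) bounds the excited fraction by
\begin{equation}
P_e\le\frac{\Omega_RD}{(D-\xi)^2}.
\label{Pe}
\end{equation}

The detuning $\delta$ appears in Eq.~(\ref{exact}) without any light shift. If the two intensities change by fractions $\epsilon_\sigma$ and $\epsilon_\pi$, the same elimination shifts it by $(\epsilon_\pi-\epsilon_\sigma)\Omega(E)/2$. Common intensity noise and drifts of $D$ thus leave $\delta$ unchanged. For $\Omega_R=2\pi\times3$~kHz, an error of $10^{-3}$ in the intensity ratio shifts it by $2\pi\times1.5$~Hz.

\paragraph{Photon scattering}
A dressed atom radiates through its clock dipole and through the dipole induced via distant levels. The second process alone would give a rate of at most $\gamma(\mathcal I_\pi+\mathcal I_\sigma)$, with $\gamma\le6.7\times10^{-6}$~s$^{-1}/(\mathrm{W/cm^2})$ (see appendix). The two amplitudes interfere. The total rate $R$ is the squared norm of their sum, so the triangle inequality gives $\sqrt R\le[\gamma(\mathcal I_\pi+\mathcal I_\sigma)]^{1/2}+(\Gamma_eP_e)^{1/2}$. Using $\mathcal I_\pi+\mathcal I_\sigma=14\Omega_RD/5\kappa^2$ and Eq.~(\ref{Pe}), we obtain
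\begin{equation}
R\le\Omega_RD\left[\frac1\kappa\sqrt{\frac{14\gamma}{5}}+\frac{\sqrt{2\Gamma_c/5}}{D-\xi}\right]^2 .
\label{R}
\end{equation}
This omits off-resonant scattering out of the $^3$P$_0$ admixture, which is a relative correction of order $P_e$ and can change $m$.

Table~\ref{tab} evaluates these bounds for $\Omega_R=2\pi\times3.0$~kHz, the coupling used for the dressed gas in Ref.~\cite{Song}. The scattering time $\tau=1/R$ ranges from 16 to 60~s in both bands.

\begin{table}[tbp]
\caption{Operating points at $b=3/2$ for $\Omega_R=2\pi\times3.0$~kHz and $\delta=0$. The bounds follow from Eqs.~(\ref{Ombound})--(\ref{R}) and hold for all $|\mathbf p|\le2k_r$, where $\xi\le4\sqrt2E_r$.}
\label{tab}
\begin{ruledtabular}
\begin{tabular}{lccc}
$D/2\pi$ (kHz)&100&300&500\\ \hline
$\mathcal I_\pi+\mathcal I_\sigma$ (kW/cm$^2$)&1.6&4.9&8.1\\
$|\Omega(E)/\Omega_R-1|$, at most&12\%&4.2\%&2.5\%\\
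$P_e$, at most&3.7\%&1.1\%&0.63\%\\
$\tau$ (s), at least&60&26&16
\end{tabular}
\end{ruledtabular}
\end{table}

\paragraph{Lifetime limit on the intercombination line}
Reference~\cite{Song} suggested that a larger detuning from $^3$P$_1$ would lengthen the lifetime. We now determine how far this, or any other choice of light on that line, can go. The method resembles the bounds on integrated excitation known for quantum gates~\cite{Wesenberg}.

Consider the levels $^1$S$_0$ and $^3$P$_1$ in a static field of any strength along $\hat n$, driven by an arbitrary optical field. An atom with $^3$P$_1$ population $P_1$ scatters at the rate $R=\Gamma_1P_1$, where $\Gamma_1=2\pi\times182$~kHz. Let $O$ be any Hermitian operator built from the nuclear spin, the position and the time. It commutes with the electric-dipole coupling, with the electronic Zeeman term and with the jump operators of spontaneous emission, none of which acts on the nucleus or contains the momentum. The master equation therefore gives
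\begin{equation}
\frac{d\langle O\rangle}{dt}=\langle\dot O_0\rangle+i\langle[H_{\rm hf},O]\rangle .
\end{equation}
Here $\dot O_0=\partial_tO+i[H_0,O]$, and $H_0$ is the kinetic plus nuclear Zeeman energy. The hyperfine interaction $H_{\rm hf}$ acts only within $^3$P$_1$, so that
\begin{equation}
R\ge\frac{\Gamma_1}{\|[H_{\rm hf},O]\|}\,\Big|\frac{d\langle O\rangle}{dt}-\langle\dot O_0\rangle\Big| .
\label{torque}
\end{equation}
No expansion in intensity or inverse detuning has been made.

First take $O=\Pi$, the projector on nuclear spin $m=5/2$. Then $\dot O_0=0$ and $\|[H_{\rm hf},\Pi]\|=h\equiv2\pi\times2.12$~GHz (see appendix). Integrating Eq.~(\ref{torque}) shows that a complete spin flip scatters on average at least $\Gamma_1/h=8.6\times10^{-5}$ photons. Under $H_{\rm SOC}$ an atom with $\eta=0$ flips in a time $\pi/\Omega_R$. Any light that reproduces this motion has a time-averaged scattering rate
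\begin{equation}
\bar R\ge\frac{\Gamma_1\Omega_R}{\pi h}.
\label{flip}
\end{equation}
The bound is tight to within a factor $\pi$. Indeed, $\pi$ and $\sigma^+$ beams of equal Rabi frequency $\Omega_1$ at a large detuning $\Delta$ give $\Omega_R=\Omega_1^2h/2\Delta^2$ and $R=\Gamma_1\Omega_1^2/2\Delta^2=\Gamma_1\Omega_R/h$.

Equation~(\ref{flip}) involves both bands, so one might hope to make the lower band alone dark. A second choice of $O$ excludes this. Let $S=e^{i(2k_rx-\nu t)}\ket\uparrow\bra\downarrow$ act on the nuclear spin, with $\nu$ the frequency at which the spin coherence of the dressed states rotates, and take $O=-i(S-S^\dagger)$. With $\delta_0$ the nuclear Zeeman splitting minus $\nu$, and $P_x$ the true momentum,
\begin{equation}
\dot S_0=i\delta_0S+i\frac{k_r}{M}\{P_x,S\}.
\end{equation}
In an eigenstate of $H_{\rm SOC}$, $\langle O\rangle$ is constant and
\begin{equation}
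\langle\dot O_0\rangle=\Big(\delta_0+\frac{2k_rp_x}{M}\Big)\langle\sigma_x\rangle ,
\end{equation}
up to relative corrections of order $P_1$. Since $\|O\|=1$, the commutator in Eq.~(\ref{torque}) has norm at most $W=2\pi\times6.19$~GHz, the full width of the hyperfine spectrum.

For $\delta=0$ and $u=\Omega_R/4E_r<1$, the two minima of the lower band have $2k_rp_x/M=\pm4E_r\sqrt{1-u^2}$ and $|\langle\sigma_x\rangle|=u$. Averaging over them removes the unknown $\delta_0$, because $|\delta_0+a|+|\delta_0-a|\ge2|a|$. The mean scattering rate at the minima therefore obeys
\begin{equation}
\bar R\ge\frac{\Gamma_1\Omega_R}{W}\sqrt{1-u^2}.
\label{band}
\end{equation}

For the parameters of Ref.~\cite{Song}, $\Omega_R=2\pi\times3.0$~kHz and $u=0.4$, Eqs.~(\ref{flip}) and (\ref{band}) each give $\bar R\ge0.5$~s$^{-1}$, or $\tau\le2.0$~s. Every entry of Table~\ref{tab} exceeds this limit by a factor of at least 8. At the same $\Omega_R$, Eq.~(\ref{flip}) limits the intercombination line of $^{87}$Sr to 13~s, which is also below every entry.

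\paragraph{Experimental requirements}
The statements in this paragraph are estimates and are not part of the bounds above. With waists of 70~$\mu$m, the middle column of Table~\ref{tab} requires beams of 0.27 and 0.11~W. Their scalar light shift is spin independent and adds to the trap. Laser frequency noise at the Fourier frequency $D$ excites atoms at a rate of about $\gamma_LP_e$, where $\gamma_L$ is the equivalent Lorentzian linewidth. For the same column one needs $\gamma_L\lesssim2\pi\times0.5$~Hz.

The working field can be located by nulling the $g_{3/2}$--$e_{3/2}$ line. At that field the nuclear Zeeman splitting is $2\pi\times0.38$~MHz. This detunes the Raman processes driven by polarization impurities, provided that $D$ avoids their few one-photon resonances. In the rotating frame, $e_{3/2}$ lies below $e_{5/2}$ by $\zeta\simeq2\pi\times0.21$~MHz~\cite{Scazza}. A relative field error of $10^{-5}$ shifts $\delta$ by $2\pi\times4$~Hz. It also restores a Raman link to $g_{1/2}$ of strength $\sqrt{8/5}\,|b-\frac32|\,\Omega_RD/|D-\zeta|\lesssim2\pi\times0.2$~Hz. The distant $J=1$ levels, which Eq.~(\ref{V}) omits, add a link of order $2\pi\times1$~Hz. It has the same dependence on the two fields, so a slight retuning of $B$ cancels it to leading order.

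Ground-state collisions are spin independent and preserve $\mathcal S$. All excited atoms share one internal state, so their $s$-wave collisions with each other are forbidden. The process that does break the closure is spin exchange, $e_{5/2}g_{3/2}\to e_{3/2}g_{5/2}$, with scattering length $a_{\rm ex}\approx830\,a_0$~\cite{Scazza}. For $D<\zeta$ it can create real excitations, so the first column of Table~\ref{tab} applies only when collisions are rare. For $D>\zeta$ it is virtual and feeds $g_{1/2}$ with an effective scattering length of roughly $0.6\,a_{\rm ex}\Omega_R/(D-\zeta)$. In the last column this is about $5\,a_0$, which gives a rate of order $0.05$~s$^{-1}$ at a density of $10^{13}$~cm$^{-3}$ and a relative velocity of 5~mm/s. We have not treated the energy dependence of these collisions or the molecular resonances that $D$ must avoid.

\paragraph{Discussion and Conclusion}
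We have shown that a single choice of bias field turns the twelve clock levels of $^{173}$Yb into a closed $\Lambda$ system, which realizes SOC in the ground state without a Stark-shift beam. Compared with Ref.~\cite{Song} and its successors, the spin-1/2 is isolated at every two-photon detuning and the detuning carries no light shift. The scattering time also exceeds the limit that applies to all light on the intercombination line. These times are single-atom predictions, and the lifetime of a real gas will also depend on collisions, the trap and the laser.

The closure holds for any spatial pattern of $\pi$ and $\sigma^+$ light, so it extends to Raman lattices made from these polarizations. Other half-integer values of $b$ give closed manifolds of three, four or five ground states, with spin-1 at $|B|\simeq0.06$~T. The field thus sets the number of spin components, which may be useful for high-spin SOC and for synthetic dimensions~\cite{Mancini}. The same argument applies to the clock line of $^{87}$Sr.

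\section{Appendix}

\paragraph{Transition dipole}
The perturbation is $U=\mathbf T\cdot\mathbf I+\mu_B(\mathbf L+2\mathbf S)\cdot\mathbf B$, where $\mathbf T$ is the electronic vector operator of the magnetic hyperfine interaction. To first order,
\begin{equation}
d_i=\sum_a\left[\frac{\bra eU\ket a\bra a\hat d_i\ket g}{E_e-E_a}+\frac{\bra e\hat d_i\ket a\bra aU\ket g}{E_g-E_a}\right].
\end{equation}
Only $J=1$ levels contribute, so the quadrupole interaction drops out. For an electronic vector $\mathbf X$, the sum of $\bra eX_j\ket a\bra a\hat d_i\ket g$ over a multiplet is a rotationally invariant tensor and hence proportional to $\delta_{ij}$. The same holds with the operators interchanged. Thus $\mathbf d=d_0\mathbf I+d_B\mathbf B$.

The full atomic Hamiltonian conserves $F_n$. It also commutes with the antiunitary product $\Theta$ of time reversal and a $\pi$ rotation about an axis normal to $\hat n$. This operator preserves each value of $F_n$, so the exact states $\ket{g_m}$ and $\ket{e_m}$ can be chosen invariant under it. Because $\Theta\hat d_n\Theta^{-1}=-\hat d_n$, the exact amplitude $\bra{e_m}\hat d_n\ket{g_m}$ is purely imaginary at every field.

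This has two consequences. First, $B_0=-d_0/d_B$ is real, which gives Eq.~(\ref{dipole}). Second, the amplitude is $i$ times a real continuous function of $B$. Corrections to Eq.~(\ref{dipole}) are of relative order $10^{-4}$, the ratio of the Zeeman and hyperfine energies to the fine-structure interval. The function therefore still changes sign, and has an exact zero, near $b=m$. The selection rules used in the closure proof follow from conservation of $F_n$ alone.

The golden rule gives $\Gamma_c=\omega^3|d_0|^2I(I+1)/3\pi\epsilon_0\hbar c^3$ for the clock frequency $\omega$, so that
\begin{equation}
\kappa^2=\frac{6\pi c^2\,\Gamma_c}{\hbar\omega^3I(I+1)} .
\end{equation}
The field-induced Rabi frequency is $2\pi\times186$~Hz per tesla at 1~mW/cm$^2$~\cite{Taichenachev}, or $2\pi\times5.9$~kHz per tesla at 1~W/cm$^2$. Hence $|B_0|\simeq0.72/5.9$~T.

\paragraph{Rayleigh scattering}
The ground-state polarizability is $\alpha(\omega)=\sum_a\alpha_a/(1-\omega^2/\omega_a^2)$, with all $\alpha_a>0$ and $\sum_a\alpha_a=141(2)$ atomic units~\cite{Safronova}. The 556~nm line has $\alpha_a=2.4$, and every other allowed line lies at or below 399~nm in wavelength. Taking the static value as 143, we find at 578.4~nm
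\begin{equation}
\alpha\le13.04\times2.4+1.907\times140.6<300 .
\end{equation}
The cross section $(8\pi/3)(\omega/c)^4(\alpha a_0^3)^2$ is then at most $2.3\times10^{-28}$~m$^2$. An intensity of 1~W/cm$^2$ carries $2.9\times10^{22}$ photons per m$^2$ per second, which gives the quoted $\gamma$. The two beams have orthogonal polarizations, so their intensities add.

\paragraph{Hyperfine commutator}
For a projector $\Pi$ one has $\|[H_{\rm hf},\Pi]\|=\|(1-\Pi)H_{\rm hf}\Pi\|$. The three states $\ket{m_J,m=I}$ have different values of $F_n$, which $H_{\rm hf}$ conserves. The norm is therefore the largest standard deviation of $H_{\rm hf}$ among these three states.

In $^{173}$Yb the levels $F'=\frac72,\frac52,\frac32$ lie at 0, 4698 and 6194~MHz~\cite{Pandey}. For $m_J=1,0,-1$, the squared Clebsch--Gordan coefficients on these levels are $(1,0,0)$, $(\frac27,\frac57,0)$ and $(\frac1{21},\frac27,\frac23)$. The standard deviations are 0, 2122 and 1395~MHz, so $h=2\pi\times2122$~MHz.

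In $^{87}$Sr the levels $F'=\frac{11}2,\frac92,\frac72$ lie at 0, 1463 and 2593~MHz~\cite{Putlitz}. The weights are $(1,0,0)$, $(\frac2{11},\frac9{11},0)$ and $(\frac1{55},\frac2{11},\frac45)$, and the deviations are 0, 564 and 539~MHz. With $\Gamma_1=2\pi\times7.5$~kHz, Eq.~(\ref{flip}) gives the limit of 13~s.

\end{document}
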